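\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=({\roman*})}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\wtM{\widetilde M}

\begin{document}

\title{The abelian Liv\v{s}ic theorem by shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the abelian Liv\v{s}ic theorem of Gogolev and Rodriguez Hertz from the
classical Liv\v{s}ic theorem by shadowing one explicit family of pseudo-orbits.
The argument needs no covering space, Markov partition or thermodynamic formalism.
We also give short proofs of the known extensions to sets of positive density
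and to transitive covers.
\end{abstract}

\maketitle

\section{Introduction}

Let $X^t:M\to M$ be a transitive Anosov flow on a closed Riemannian manifold,
with $C^1$ generating vector field $X$. We write $\cP$ for its set of prime
periodic orbits. An orbit $\gamma\in\cP$ has a least period $\ell(\gamma)$ and a
homology class $[\gamma]\in H_1(M,\Z)$, and a continuous function $f:M\to\R$
has an integral
\[
\int_\gamma f=\int_0^{\ell(\gamma)}f(X^tx)\,dt,\qquad x\in\gamma .
\]

According to the theorem of Liv\v{s}ic \cite{Liv}, a H\"older function whose
integrals over all $\gamma\in\cP$ vanish is the derivative $L_Xu$ along the flow
of a H\"older function $u$ that is $C^1$ on flow lines. Gogolev and Rodriguez
Hertz determined what happens when the integrals are known to vanish only on
$\cP_0=\{\gamma\in\cP:[\gamma]=0\}$. Their result applies to flows that are
\emph{homologically full}, meaning that $\gamma\mapsto[\gamma]$ maps $\cP$ onto
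$H_1(M,\Z)$.

\begin{theorem}[Gogolev and Rodriguez Hertz \cite{GRH}]\label{th:main}
Suppose that the transitive Anosov flow $X^t$ is homologically full, and that
$f:M\to\R$ is a H\"older function with $\int_\gamma f=0$ for every
$\gamma\in\cP_0$. Then there are a smooth closed $1$-form $\omega$ and a H\"older
function $u:M\to\R$, continuously differentiable along flow lines, such that
\begin{equation}\label{eq:conclusion}
f=\omega(X)+L_Xu .
\end{equation}
\end{theorem}

The proof in \cite{GRH} takes place on the universal abelian cover. It shows that
null-homologous orbits are dense, deduces by an argument of Smale that the lifted
flow is transitive, repeats Liv\v{s}ic's construction on the cover, and corrects
the solution so that it descends to $M$. Pollicott and Sharp \cite{PS} follow this
route on general covers, taking transitivity as a hypothesis. Sharp \cite{Sharp}
found two proofs of a different kind. One rests on the weighted equidistribution
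theorem of \cite{CS}, and the other compares the counting asymptotics of
\cite{Sharp93} and \cite{BL}.

The proof given here stays on $M$ and consists of a single observation:
\emph{if the homology classes of three periodic orbits add up to zero, then so do
the integrals of $f$ over them}. To see this, we build a null-homologous periodic
orbit that follows each of the three orbits $N$ times, and let $N\to\infty$.
It follows that $\int_\gamma f$ is an additive function of $[\gamma]$, and
this additive function is the cohomology class of $\omega$.

The devices used are familiar. Combining an almost dense periodic orbit with an
orbit in the opposite homology class is how density of null-homologous orbits is
obtained in \cite[Section 2]{GRH}. Marty \cite[Section 3]{Marty} attaches multiples
of given orbits to one long orbit in order to realise prescribed homology classes.
Repeating orbits until the connections between them become negligible goes back at
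least to Sigmund \cite{Sig}. Our point is that this construction already proves
Theorem \ref{th:main}, with no further analysis of the cohomological equation.

We also treat the two extensions obtained in \cite{Sharp}. The first is an abelian
counterpart of a theorem of Dilsavor and Marshall Reber \cite{DMR}.

\begin{theorem}[Sharp \cite{Sharp}]\label{th:density}
Suppose that the transitive Anosov flow $X^t$ is homologically full and that
$f:M\to\R$ is H\"older. If there is $\Delta>0$ such that
\begin{equation}\label{eq:density}
\limsup_{T\to\infty}
\frac{\#\{\gamma\in\cP_0: T<\ell(\gamma)\le T+\Delta,\ \int_\gamma f=0\}}
{\#\{\gamma\in\cP_0: T<\ell(\gamma)\le T+\Delta\}}>0,
\end{equation}
then $f$ has the form \eqref{eq:conclusion}.
\end{theorem}

We derive this from Theorem \ref{th:main} by a switching argument. It uses symbolic
dynamics and the known growth rate of the denominator, but no local limit theorem
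or large deviation estimate for $f$. The second extension was proved for amenable
covers in \cite{Sharp} and in general in \cite{PS}.

\begin{theorem}[Sharp \cite{Sharp}, Pollicott and Sharp \cite{PS}]\label{th:covers}
Suppose that $X^t$ lifts to a transitive flow on a regular cover $\wtM$ of $M$. If
$f:M\to\R$ is H\"older and $\int_\gamma f=0$ for every $\gamma\in\cP$ that lifts to
a closed loop in $\wtM$, then $f$ has the form \eqref{eq:conclusion}.
\end{theorem}

Section \ref{sec:shadowing} recalls the shadowing lemma and Section \ref{sec:proof}
proves Theorem \ref{th:main}. These two sections use nothing from the rest of the
paper. Theorems \ref{th:density} and \ref{th:covers} are proved in Sections
\ref{sec:density} and \ref{sec:covers}.

\section{Anosov flows and shadowing}\label{sec:shadowing}

By a \emph{closed orbit} we mean an element of $\cP$ traversed one or more times.
Its period, homology class and integrals are counted with multiplicity. Let
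$\ell_0>0$ be the shortest period of the flow.

A \emph{closed $\delta$-chain} $c$ is a cyclically ordered finite list of orbit
segments, each of duration at least $\ell_0$ and each ending within $\delta$ of the
start of the next. We define $\ell(c)$ and $\int_c f$ by summing over the segments,
and parametrise $c$ by time $t\in[0,\ell(c))$. For small $\delta$, filling the jumps
with shortest geodesics turns $c$ into a loop, with homology class $[c]$.

We use the shadowing lemma for periodic pseudo-orbits
(\cite[Sections 5.3 and 5.4]{FH}, \cite[Section 18.1]{KH}). It states that for every
$\epsilon>0$ there is $\delta>0$ such that each closed $\delta$-chain $c$ is
\emph{$\epsilon$-shadowed} by a closed orbit $\zeta$. This means that there is a
Lipschitz homeomorphism $\tau:[0,\ell(c)]\to[0,\ell(\zeta)]$ with
\[
|\tau'-1|\le\epsilon\ \text{ a.e.}
\qquad\text{and}\qquad
d\big(\zeta(\tau(t)),c(t)\big)\le\epsilon\ \text{ for all }t .
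\]
Shadowing a long, nearly closed piece of a dense forward orbit shows that, for each
$\delta>0$, some element of $\cP$ is $\delta$-dense in $M$.

\begin{lemma}\label{lem:shadow}
Given a continuous function $f:M\to\R$ and $\epsilon>0$, there is
$\delta\in(0,\epsilon)$ such that each closed $\delta$-chain $c$ is
$\epsilon$-shadowed by a closed orbit $\zeta$ with the following properties.
\begin{enumerate}
\item $\zeta$ is freely homotopic to $c$.
\item $\big|\int_\zeta f-\int_c f\big|\le\epsilon\,\ell(c)$.
\item If one segment $s$ of $c$ has duration at least $\frac23\ell(c)$, and some
point of $c$ is more than $2\epsilon$ away from $s$, then $\zeta$ is prime.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the shadowing lemma with a sufficiently small constant
$\epsilon'\le\min\{\epsilon,1/8\}$. Uniformly close loops are homotopic, which gives
(i). Since $\int_\zeta f=\int_0^{\ell(c)}f(\zeta(\tau(t)))\tau'(t)\,dt$, uniform
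continuity of $f$ gives (ii). In (iii), the arc of $\zeta$ that follows $s$ has
duration at least $\frac7{12}\ell(c)>\frac9{16}\ell(c)\ge\frac12\ell(\zeta)$. If
$\zeta$ were not prime, this arc would cover its whole image, and all of $c$ would
lie within $2\epsilon$ of $s$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $X^t$ and $f$ be as in Theorem \ref{th:main}.

\begin{proposition}\label{prop:three}
If $\gamma_1,\gamma_2,\gamma_3\in\cP$ satisfy $[\gamma_1]+[\gamma_2]+[\gamma_3]=0$,
then
\[
S:=\int_{\gamma_1}f+\int_{\gamma_2}f+\int_{\gamma_3}f=0 .
\]
\end{proposition}

\begin{proof}
Fix $\gamma_0\in\cP_0$ and an integer $K$ so large that
$K\ell(\gamma_0)>\frac23\Lambda$, where
\[
\Lambda=K\ell(\gamma_0)+\ell(\gamma_1)+\ell(\gamma_2)+\ell(\gamma_3).
\]
Let $\epsilon>0$ be small enough that some point of $M$ is more than $3\epsilon$
away from $\gamma_0$, and take $\delta$ from Lemma \ref{lem:shadow}. Choose a
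$\delta$-dense orbit $\eta\in\cP$. By homological fullness, there is
$\gamma_4\in\cP$ with $[\gamma_4]=-[\eta]$. For $0\le i\le4$, choose $q_i\in\eta$
within $\delta$ of a point $p_i\in\gamma_i$.

Travel along $\eta$ from $q_0$ through $q_1,\dots,q_4$ and back to $q_0$, making at
least one full turn in each of the five stages. Let $m$ be the total number of
turns. At each stop $q_i$, insert a detour: jump to $p_i$, go round $\gamma_i$
exactly $n_i$ times, and jump back. Here
\[
(n_0,n_1,n_2,n_3,n_4)=(KN,N,N,N,m),\qquad N\ge1 .
\]
The result is a closed $\delta$-chain $c_N$. Every jump is retraced, so
\[
[c_N]=KN[\gamma_0]+N\big([\gamma_1]+[\gamma_2]+[\gamma_3]\big)
+m\big([\gamma_4]+[\eta]\big)=0 .
\]
As $N\to\infty$ with all other choices fixed,
\[
\ell(c_N)=N\Lambda+O(1),\qquad \int_{c_N}f=NS+O(1).
\]

Let $\zeta_N$ be the closed orbit given by Lemma \ref{lem:shadow}. It is
null-homologous by (i). For large $N$ it is prime by (iii), because the detour round
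$\gamma_0$ takes more than two thirds of the time, while $\eta$ contains a point more
than $2\epsilon$ away from $\gamma_0$. Hence $\int_{\zeta_N}f=0$, and (ii) gives
\[
N|S|\le\epsilon N\Lambda+O(1).
\]
Thus $|S|\le\epsilon\Lambda$. Since $\Lambda$ does not depend on $\epsilon$, we
conclude that $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For each $a\in H_1(M,\Z)$, choose an orbit $\gamma(a)\in\cP$ in the class $a$ and
put $\chi(a)=\int_{\gamma(a)}f$. Note that $\chi(0)=0$. If $\gamma\in\cP$ is any
orbit in the class $a$, then Proposition \ref{prop:three}, applied to $\gamma$,
$\gamma(-a)$ and $\gamma(0)$, gives $\int_\gamma f=-\chi(-a)$. This holds in
particular for $\gamma=\gamma(a)$, so
\[
\int_\gamma f=\chi(a)=-\chi(-a).
\]
Applying the proposition to $\gamma(a)$, $\gamma(a')$ and $\gamma(-a-a')$ now gives
$\chi(a)+\chi(a')=\chi(a+a')$.

So $\chi:H_1(M,\Z)\to\R$ is a homomorphism. By de Rham's theorem, it is given by
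integrating a smooth closed $1$-form $\omega$. The H\"older function $f-\omega(X)$
then has zero integral over every $\gamma\in\cP$, and the classical Liv\v{s}ic
theorem yields \eqref{eq:conclusion}.
\end{proof}

\begin{remark}
The orbit $\gamma_0$ and Lemma \ref{lem:shadow}(iii) serve only to deal with
torsion. If $H_1(M,\Z)$ is torsion-free, every null-homologous closed orbit is a
multiple of an element of $\cP_0$, and both can be omitted.
\end{remark}

\begin{remark}
H\"older continuity enters only in the last sentence of the proof. For a merely
continuous $f$ we still obtain a closed form $\omega$ with
$\int_\gamma f=\int_\gamma\omega$ for all $\gamma\in\cP$. The proof also works
unchanged when $H_1(M,\Z)$ is replaced by any quotient $A$ onto which $\cP$
surjects, and $\cP_0$ by the set of prime orbits that are trivial in $A$. The class
of $\omega$ then lies in $\operatorname{Hom}(A,\R)$. This recovers the theorem on
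general abelian covers in \cite[Section 4]{Sharp}.
\end{remark}

\section{Sets of positive density}\label{sec:density}

The idea is to make $m$ variants of a typical null-homologous orbit, all
null-homologous and of nearly the same period, on which the integrals of $f$ are
distinct. At most one of these integrals can vanish. Exchanges of patterns of this
kind are familiar from Kesten's work on self-avoiding walks \cite{Kesten}.

We first recall the growth rate of the denominator in \eqref{eq:density}. Let $b$ be
the first Betti number of $M$, and let $P$ denote topological pressure. By
\cite[Theorem 1]{Sharp93} (see \cite{PP86} for $b=0$), there is a closed $1$-form
$\xi$ with $h:=P(\xi(X))>0$ such that, for every $a\in H_1(M,\Z)$ and some $C_a>0$,
\[
\#\{\gamma\in\cP:[\gamma]=a,\ \ell(\gamma)\le T\}\sim C_a\Theta(T),
\qquad \Theta(T):=\frac{e^{hT}}{T^{1+b/2}} .
\]
So the denominator is asymptotic to a positive multiple of $\Theta(T)$. The number
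of all null-homologous closed orbits of period at most $T$ is $O(\Theta(T))$.
Indeed, a non-prime one is a multiple of a prime orbit of period at most $T/2$ in
one of the finitely many torsion classes, and there are $O(T\Theta(T/2))$ such
multiples.

\begin{lemma}\label{lem:avoid}
If $Y\ne M$ is a closed subset of $M$, then only $o(\Theta(T))$ orbits
$\gamma\in\cP_0$ with $\ell(\gamma)\le T$ are contained in $Y$.
\end{lemma}

\begin{proof}
Passing to the largest invariant subset, we may assume that $Y$ is invariant and
non-empty. The flow is expansive, so the pressure $P_Y$ of $\xi(X)$ on $Y$ is
attained by a measure on $Y$. The equilibrium state of $\xi(X)$ on $M$ is unique and
has full support \cite{BR}, so $P_Y<h$. Again by expansiveness, the sum of
$\exp\int_\gamma\xi$ over prime orbits $\gamma\subset Y$ with $\ell(\gamma)\le T$ has
exponential growth rate at most $\max\{P_Y,0\}<h$. Each null-homologous orbit
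contributes $1$ to this sum.
\end{proof}

Next we recall Bowen's coding \cite{Bowen,PP}. There is a strongly connected finite
directed graph whose space of bi-infinite paths has a suspension flow, with H\"older
roof function, that factors onto $X^t$ by a boundedly finite-to-one H\"older map
$\pi$. There is a closed set $B\ne M$, coming from the boundaries of the Markov
sections, such that $\pi$ is one-to-one over every periodic orbit not contained in
$B$.

A \emph{cycle} $w$ is a closed path with a specified first edge, and a \emph{cyclic
word} is a cycle up to rotation. A cycle codes a closed orbit, whose period,
homology class and $f$-integral we denote by $\ell(w)$, $[w]$ and $f(w)$. Each closed
orbit is coded by boundedly many cyclic words. The class $[w]$ is a sum of labels
attached to the edges, while $\ell(w)$ and $f(w)$ are Birkhoff sums of H\"older
functions. Hence there is a constant $C$ such that, for cycles $v,w$ at the same
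vertex,
\begin{equation}\label{eq:additive}
\begin{gathered}
{}[vw]=[v]+[w],\\
|\ell(vw)-\ell(v)-\ell(w)|\le C,\qquad |f(vw)-f(v)-f(w)|\le C .
\end{gathered}
\end{equation}
These properties persist on passing to a higher block presentation.

\begin{proof}[Proof of Theorem \ref{th:density}]
Suppose that $f$ is not of the form \eqref{eq:conclusion}. By Theorem \ref{th:main},
some orbit in $\cP_0$ has non-zero integral. By \eqref{eq:density}, some other orbit
in $\cP_0$ has zero integral. Coding multiples of these orbits gives cycles $y,z$
with
\[
[y]=[z]=0,\qquad f(y)=0,\qquad f(z)\ne0 .
\]

\medskip\noindent\emph{Construction of the patterns.}
Choose a bi-infinite path $\cdots yy\,s\,zz\cdots$. Its orbit closure is countable,
so it omits some admissible word. After passing to a higher block presentation, we
may assume that it omits an edge $e$. We now fix $C$ in \eqref{eq:additive}, and an
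integer $N$ with $N|f(z)|>6C$.

Let $s_1$ be a shortest path from the end of $e$ to the start of $y$, and $s_2$ a
shortest path from the start of $z$ to the start of $e$. Being shortest, neither
uses $e$. Given $m\ge1$, define cycles
\[
W_j=e\,s_1\,y^{k_j}\,s\,z^{jN}s_2,\qquad
k_j=\left\lfloor\frac{(m-j)N\ell(z)}{\ell(y)}\right\rfloor,\qquad 1\le j\le m .
\]
Each contains $e$ exactly once. Let $v$ be either empty or a cycle beginning with
$e$. Then $W_jv$ is obtained from $es_1ss_2v$ by inserting two cycles, so
\eqref{eq:additive} gives, for $i\ne j$,
\begin{equation}\label{eq:switch}
\begin{gathered}
{}[W_iv]=[W_jv],\qquad f(W_iv)\ne f(W_jv),\\
|\ell(W_iv)-\ell(W_jv)|\le D:=\ell(y)+6C .
\end{gathered}
\end{equation}
The constant $D$ does not depend on $m$.

\medskip\noindent\emph{Most orbits contain a pattern.}
Let $Y$ be the union of $B$ with the image under $\pi$ of the suspension of the paths
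that omit the word $W_1e$. This set is closed. It is not all of $M$: some periodic
orbit of the suspension contains $W_1e$ in its code and meets the open set
$\pi^{-1}(M\setminus B)$, and $\pi$ is one-to-one over the image of that orbit.

Let $\mathcal G_T$ consist of the orbits counted in the numerator of
\eqref{eq:density} that are not contained in $Y$. By Lemma \ref{lem:avoid}, the
numerator equals $\#\mathcal G_T+o(\Theta(T))$. Each orbit in $\mathcal G_T$ is coded
by a unique cyclic word. This word is primitive, and its periodic extension contains
$W_1e$.

\medskip\noindent\emph{Counting.}
Let $\mathcal C_T$ be the set of null-homologous cycles of the form $w=W_jv$, with
$v$ as above and $\ell(w)\le T+\Delta+D$. Cut such a cycle into blocks before each
occurrence of $e$. Let $n(w)\ge1$ be the number of blocks that belong to
$\{W_1,\dots,W_m\}$, and give $w$ the weight $1/n(w)$.

A cyclic word arising in this way has at most $n(w)$ rotations in $\mathcal C_T$, and
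exactly $n(w)$ if it is primitive. This has two consequences. First, the total
weight of $\mathcal C_T$ is at most the number of null-homologous cyclic words of
period at most $T+\Delta+D$. For large $T$, this number is at most $C'\Theta(T)$,
with $C'$ independent of $m$. Second, the cycles in $\mathcal C_T$ that code orbits
of $\mathcal G_T$ have total weight $\#\mathcal G_T$.

Let $W_iv$ be one of the latter cycles. By \eqref{eq:switch}, the $m$ cycles
$W_1v,\dots,W_mv$ all lie in $\mathcal C_T$, and $W_iv$ is the only one with zero
$f$-integral. They all have the same weight. Any member of this family determines
$v$, and hence $W_iv$, so different cycles $W_iv$ give disjoint families. Therefore
\[
m\,\#\mathcal G_T\le C'\Theta(T).
\]
The upper limit in \eqref{eq:density} is thus $O(1/m)$ for every $m$, which is a
contradiction.
\end{proof}

\section{Transitive covers}\label{sec:covers}

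Theorem \ref{th:covers} also follows from a three-term relation, now for orbit
segments on the cover. The argument is a condensed form of those in \cite{GRH} and
\cite{PS}.

It uses the exponential closeness estimate that underlies the classical Liv\v{s}ic
theorem (see \cite[Section 1]{Bowen} and \cite{FH}). There are constants
$C,\lambda>0$ with the following property for small $\epsilon$. If $\tau$ is
continuous, $\tau(0)=0$ and $d(X^{\tau(t)}y,X^tx)\le\epsilon$ for $0\le t\le L$, then
$|\tau(L)-L|\le C\epsilon$ and, for some $|t_0|\le C\epsilon$,
\[
d(X^{t+t_0}y,X^tx)\le C\epsilon\, e^{-\lambda\min\{t,L-t\}},\qquad 0\le t\le L .
\]
Hence, if $f$ is $\theta$-H\"older and $c$ has at most three segments, we may replace
Lemma \ref{lem:shadow}(ii) by the bound
\begin{equation}\label{eq:holder}
\int_\zeta f-\int_cf=O(\epsilon^\theta),
\end{equation}
uniformly in the durations of the segments.

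\begin{proof}[Proof of Theorem \ref{th:covers}]
Lift $f$ and the metric to $\wtM$, and let $G$ be the covering group. By
transitivity, for any $x,y\in\wtM$ there are orbit segments of duration at least
$\ell_0$ that start arbitrarily near $x$ and end arbitrarily near $y$.

We first check that $\int_\gamma f=0$ for every closed orbit $\gamma$, prime or not,
that lifts to a closed loop. Form a closed chain in $\wtM$ from $N$ turns round the
lift, a fixed segment to a point whose projection is well away from $\gamma$, and a
fixed segment back. For large $N$, Lemma \ref{lem:shadow} shadows the projection of
this chain by a prime orbit that lifts to a closed loop. By \eqref{eq:holder},
$N\int_\gamma f=O(1)$, so $\int_\gamma f=0$.

It now follows from Lemma \ref{lem:shadow}(i) and \eqref{eq:holder} that the integral
of $f$ over a closed $\delta$-chain in $\wtM$ with at most three segments tends to
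zero, uniformly, as $\delta\to0$. Define
\[
I(x,y)=\lim\int_sf ,
\]
where $s$ runs over orbit segments of duration at least $\ell_0$ whose endpoints tend
to $x$ and $y$. The limit exists because any two such segments can be closed up by
the same return segment. Chains of two and three segments give
\[
I(x,y)+I(y,x)=0,\qquad I(x,y)+I(y,z)+I(z,x)=0 ,
\]
and clearly $I(gx,gy)=I(x,y)$ for $g\in G$. These identities show that
$\chi(g)=I(x,gx)$ is independent of $x$ and is a homomorphism $G\to\R$.

Let $\omega$ be a smooth closed $1$-form representing the composite
$\pi_1(M)\to G\to\R$. If a lift of $\gamma\in\cP$ runs from $x$ to $gx$, then
$\int_\gamma f=I(x,gx)=\chi(g)=\int_\gamma\omega$. The classical Liv\v{s}ic theorem,
applied to $f-\omega(X)$, gives \eqref{eq:conclusion}.
\end{proof}

\end{document}
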